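\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\anorm}[1]{\|#1\|_{\mathcal A}}
\newcommand{\pnorm}[1]{\left\|#1\right\|_{(p)}}

\title{Generalized Line Spectral Estimation without Dual Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Generalized line spectral estimation} asks for the frequencies and
amplitudes of a short sum of sinusoids, given a few linear measurements of its
samples. Heckel and Soltanolkotabi showed that atomic norm minimization solves
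this problem when the frequencies are separated, the signs of the amplitudes are
random, and the measurements are isotropic and incoherent. We give a short,
self-contained proof of their theorem, with the same separation constant. The
proof constructs no dual certificate, and its only probabilistic inequalities are
Markov's inequality and a union bound. It also allows arbitrary signs and needs
slightly fewer measurements.
\end{abstract}

\section{Introduction}

In radar and imaging, a signal often consists of a few sinusoids whose
frequencies range over a continuum. Cand\`es and Fernandez-Granda \cite{CF14}
proved that a convex program finds well-separated frequencies from a full block
of samples. Tang, Bhaskar, Shah, and Recht \cite{TBSR13} showed that a random
subset of the samples is enough if the amplitudes have random signs. The main
theorem of Heckel and Soltanolkotabi \cite[Thm.~1]{HS16} extends this to all
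isotropic and incoherent measurements, in three dimensions. Later, Poon, Keriven,
and Peyr\'e \cite{PKP23} dispensed with random signs in a general kernel
framework by adapting the golfing scheme of \cite{Gro11,CP11}. Their
multidimensional Fourier example is stated for a particular sampling density and
a stronger separation condition than that of \cite{HS16}.

All of these proofs construct a \emph{dual certificate}, a function that
interpolates the signs of the amplitudes and has modulus less than one elsewhere.
Most of their length goes into this construction. The purpose of this paper is to
prove the theorem of \cite{HS16} directly, by showing that the null space of the
measurement matrix contains no descent direction.

\subsection{The estimation problem}

Let $N\ge5$ be an integer, and put $L=2N+1$, $n=L^3$, and $\T=\R/\Z$. The
\emph{atom} with frequency $r\in\T^3$ is the vector $f(r)\in\C^n$ with entries
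$e^{i2\pi\langle m,r\rangle}$, $m\in\{-N,\dots,N\}^3$. The task is to recover
\begin{equation}\label{eq:z}
z=\sum_{k=1}^S b_kf(r_k),\qquad b_k\in\C,
\end{equation}
from $y=Az$, where $A\in\C^{M\times n}$ is known.

\subsection{Which mixtures?}

We use the separation condition of \cite{HS16}. With distances measured around
the circle, it reads
\begin{equation}\label{eq:sep}
\max_{\ell=1,2,3}\bigl|[r_k]_\ell-[r_{k'}]_\ell\bigr|\ge\frac5N
\qquad\text{whenever }k\ne k'.
\end{equation}
Nothing is assumed about the coefficients $b_k$.

\subsection{Which measurements?}

The rows $a_1^H,\dots,a_M^H$ of $A$ are independent and have two properties.

\paragraph{Isotropy:} For every $j$,
\begin{equation}\label{eq:iso}
\E[a_ja_j^H]=\frac1MI.
\end{equation}

\paragraph{Incoherence:} For some $\mu\ge1$ and every $j$, almost surely
\begin{equation}\label{eq:inc}
\sup_{r\in\T^3}|a_j^Hf(r)|^2\le\frac{\mu n}{M}.
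\end{equation}
In \cite{HS16} this bound is imposed for all vectors with entries of modulus at
most one. We need it only for the atoms.

\subsection{Which ideas?}

The proof in \cite{HS16} starts from a deterministic three-dimensional
certificate, whose numerical estimates are stated by analogy with \cite{CF14}. It
then inverts a random $4S\times4S$ interpolation system, applies the inequalities
of Bernstein and Hoeffding on a fine net, and tests a Hessian near each
frequency. Golfing likewise starts from a deterministic certificate and adds an
iteration over batches of measurements. We replace all of this by two independent
lemmas.

The first says that the atomic norm of a descent direction is at most a constant
times $\sqrt{S/n}$ times its Euclidean norm. We bound the error measure by its
local moments, and the moments by the Euclidean term plus half the error itself.
Nothing is interpolated, and no derivative of a kernel is computed. The descent
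cone viewpoint comes from \cite{CRPW12}, and this ratio of norms appears in
\cite{BTR13}. Expansions in local moments are used in \cite{CF13,TBR15}, where
the moments are controlled by interpolating polynomials. Our kernel is the
Fourier transform of a classical cosine-power window; see \cite{HK21} for related
localizing functions.

The second lemma says that $\ker A$ is unlikely to contain a nonzero point of a
convex cone with this property. We reveal the rows one at a time and follow the
smallest surviving point in a slice of the cone. Uniform convexity makes its norm
grow at a geometric rate. Progress arguments of this kind are familiar from
online learning \cite{GLS01,LL02} and the randomized Kaczmarz method \cite{SV09}.
Replacing $L^1$ by a nearby $L^p$, and comparing points of minimal norm through
their midpoint, both occur in the majorizing measure argument of \cite{GMPT08}.
Burstein, Iosevich, and Krause \cite{BIK26a,BIK26b} recently used $L^p$ and
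entropy potentials to prove uniform sampling estimates for bounded orthogonal
systems. Their potentials control a multiscale approximation, which is followed
by a union bound over its histories. For a single convex cone, the potential can
be applied to the rows themselves, so neither step is needed.

\subsection{Outline}

Section~\ref{sec:an} recalls the convex program. Sections~\ref{sec:main}
and~\ref{sec:grid} state the results. Section~\ref{sec:proofs} derives them from
the two lemmas and proves the probabilistic one. The deterministic lemma is
proved in Appendix~\ref{app:descent}. For completeness,
Appendix~\ref{app:convex} proves the standard $L^p$ inequality that we use.

\subsection{Notation}

For a point $w$ of $\R^3$ or $\C^3$ we write $|w|=\max_\ell|w_\ell|$. The torus
$\T^3$ carries Lebesgue measure of mass one. The variation of a measure $\nu$ is
$|\nu|$. Logarithms are natural, and $c$ denotes an absolute constant that may
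change from line to line.

\section{Recovery via atomic norm minimization}\label{sec:an}

The atoms span $\C^n$, and the atomic norm is
\[
\anorm h=\min\Bigl\{\sum_l|\tilde b_l| : h=\sum_l\tilde b_lf(\tilde r_l)\Bigr\},
\]
where the sums are finite. The minimum is attained because the compact set
$\{\omega f(r):|\omega|=1,\ r\in\T^3\}$ has a compact convex hull. The estimator
is
\[
\mathrm{AN}(y):\qquad\text{minimize }\anorm{\tilde z}
\quad\text{subject to}\quad A\tilde z=y.
\]
The triangle inequality and \eqref{eq:inc} give, for all $h\in\C^n$,
\begin{equation}\label{eq:basic}
\|h\|_\infty\le\anorm h,\qquad |a_j^Hh|^2\le\frac{\mu n}{M}\anorm h^2 .
\end{equation}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Fix
$\delta\in(0,1)$ and a mixture \eqref{eq:z} whose frequencies satisfy
\eqref{eq:sep}. Let $A$ have independent rows satisfying \eqref{eq:iso} and
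\eqref{eq:inc}, and let $y=Az$. If
\begin{equation}\label{eq:M}
M\ge c\mu S\bigl(\log(2S)\log L+\log(1/\delta)\bigr),
\end{equation}
then, with probability at least $1-\delta$, the only solution of
$\mathrm{AN}(y)$ is $z$.
\end{theorem}

This contains \cite[Thm.~1]{HS16}, which assumes $L\ge1024$, random signs, and
$M\ge c\mu S\log^2(L/\delta)$. Indeed, comparing volumes in \eqref{eq:sep} gives
$S\le(N/5)^3$, so the bracket in \eqref{eq:M} is at most $3\log^2(L/\delta)$.
Random signs are covered by conditioning on the coefficients. The results of
\cite{HS16} on Gaussian and MIMO radar matrices concern other measurement models
and are not treated here.

\section{Frequencies on a fine grid}\label{sec:grid}

The same proof gives the discrete counterpart \cite[Thm.~4]{HS16}, for a grid of
any shape and spacing.

\begin{theorem}\label{thm:grid}
In the setting of Theorem~\ref{thm:main}, assume \eqref{eq:M}. With probability
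at least $1-\delta$, the following holds for every finite set
$\Omega\subset\T^3$ containing $r_1,\dots,r_S$. The only minimizer of
$\|\beta\|_1$ over $\beta\in\C^\Omega$ subject to
$\sum_{r\in\Omega}\beta_rAf(r)=y$ has the entry $b_k$ at $r_k$ and zeros
elsewhere.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:grid}}\label{sec:proofs}

\subsection{Reduction to two lemmas}

\begin{lemma}\label{lem:descent}
Let $z$ be given by \eqref{eq:z} and \eqref{eq:sep}. Let
$\tilde z=\sum_l\tilde b_lf(\tilde r_l)$ be any finite mixture with
$\sum_l|\tilde b_l|\le\sum_k|b_k|$. Then $h=\tilde z-z$ satisfies
\begin{equation}\label{eq:compat}
\anorm h^2\le\frac{c_0S}{n}\|h\|_2^2,
\end{equation}
where $c_0\ge1$ is an absolute constant. If $h=0$, then
$\sum_l\tilde b_l\delta_{\tilde r_l}=\sum_kb_k\delta_{r_k}$.
\end{lemma}

\begin{lemma}\label{lem:escape}
Let $s\ge1$, and let $\mathcal C\subset\C^n$ be a fixed closed convex cone on
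which $\anorm h^2\le(s/n)\|h\|_2^2$. If $A$ has independent rows satisfying
\eqref{eq:iso} and \eqref{eq:inc}, then
\[
\mathbb P\bigl[\mathcal C\cap\ker A\ne\{0\}\bigr]
\le4n\,(128s)^{\log(8n)}\exp\Bigl(-\frac{M}{192\mu s}\Bigr).
\]
\end{lemma}

To deduce the theorems, consider the convex set
$\mathcal D=\{h:\anorm{z+h}\le\sum_k|b_k|\}$. By Lemma~\ref{lem:descent},
inequality \eqref{eq:compat} holds on $\mathcal D$. By homogeneity and continuity
it holds on the closure $\mathcal C$ of $\bigcup_{\tau\ge0}\tau\mathcal D$, which
is a closed convex cone. Lemma~\ref{lem:escape} with $s=c_0S$, together with
\eqref{eq:M}, shows that $\mathcal C\cap\ker A=\{0\}$ with probability at least
$1-\delta$.

Suppose this event occurs. If $\tilde z$ is feasible for $\mathrm{AN}(y)$ and
$\anorm{\tilde z}\le\anorm z$, then $\tilde z-z\in\mathcal D\cap\ker A$, so
$\tilde z=z$. This proves Theorem~\ref{thm:main}. Likewise, a feasible $\beta$
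with $\|\beta\|_1\le\sum_k|b_k|$ satisfies $\sum_r\beta_rf(r)=z$. The last
assertion of Lemma~\ref{lem:descent} then gives Theorem~\ref{thm:grid}.

\subsection{Proof of Lemma \ref{lem:escape}: One measurement at a time}

We use the uniform convexity of $L^p$.

\begin{proposition}[\cite{BCL94}]\label{prop:convex}
For $1<p\le2$ and complex-valued $u,v\in L^p(\T^3)$,
\[
\|u\|_{L^p}^2+(p-1)\|v\|_{L^p}^2
\le\tfrac12\bigl(\|u+v\|_{L^p}^2+\|u-v\|_{L^p}^2\bigr).
\]
\end{proposition}

\paragraph{An equivalent norm:}
Put $q=\log(8n)$ and $p=1+1/q$, and define
\[
\pnorm h=\inf\Bigl\{\|u\|_{L^p}:h=\int_{\T^3}u(r)f(r)\,dr\Bigr\}.
\]
We claim that
\begin{equation}\label{eq:equiv}
\anorm h\le\pnorm h\le8\anorm h .
\end{equation}
The first inequality follows from $\anorm h\le\|u\|_{L^1}\le\|u\|_{L^p}$. For the
second, let $D_K(r)=\sum_{|m|\le K}e^{i2\pi\langle m,r\rangle}$, and take the de
la Vall\'ee Poussin kernel $V=D_ND_{2N}/n$. Its Fourier coefficients equal one
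for $|m|\le N$, so $u=V(\cdot-r)$ represents $f(r)$. We have
$\|V\|_{L^\infty}\le8n=e^q$, and $\|V\|_{L^1}\le\sqrt8$ by Cauchy--Schwarz. Hence
$\int|V|^p\le e\sqrt8<8$. Thus $\pnorm{f(r)}\le8$, and \eqref{eq:equiv} follows.

Apply Proposition~\ref{prop:convex} to the half-sum and half-difference of
functions representing $h$ and $h'$. Taking infima gives
\begin{equation}\label{eq:uc}
\pnorm{\frac{h+h'}2}^2+\frac1{4q}\pnorm{h-h'}^2
\le\frac{\pnorm h^2+\pnorm{h'}^2}2 .
\end{equation}

\paragraph{The smallest surviving point:}
Let $\theta(h)$ be one of the $4n$ real linear forms $\pm\re h_m$, $\pm\im h_m$.
For $j=0,\dots,M$ set
\[
\mathcal K_j=\{h\in\mathcal C:\theta(h)\ge1,\ a_1^Hh=\dots=a_j^Hh=0\},
\qquad \rho_j=\min_{h\in\mathcal K_j}\pnorm h^2,
\]
with $\rho_j=\infty$ if $\mathcal K_j$ is empty. These sets are closed, convex,
and decreasing in $j$. By \eqref{eq:basic} and \eqref{eq:equiv}, $\rho_0\ge1$. If
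$\mathcal K_j$ is nonempty, the minimizer $h^{(j)}$ is unique by \eqref{eq:uc}
and depends only on $a_1,\dots,a_j$.\footnote{It is measurable, being the limit
as $\tau\to\infty$ of the minimizers of
$\pnorm h^2+\tau\sum_{l\le j}|a_l^Hh|^2$ over $\mathcal K_0$, which are
continuous in the rows.}

Condition on $a_1,\dots,a_{j-1}$, suppose that $\mathcal K_{j-1}$ is nonempty,
and put
\[
X=\frac{M\,|a_j^Hh^{(j-1)}|^2}{\mu n\,\rho_{j-1}} .
\]
By \eqref{eq:basic} and \eqref{eq:equiv}, $0\le X\le1$. By isotropy,
\eqref{eq:equiv}, and the hypothesis on $\mathcal C$,
\begin{equation}\label{eq:mean}
\E[X\mid a_1,\dots,a_{j-1}]
=\frac{\|h^{(j-1)}\|_2^2}{\mu n\,\rho_{j-1}}\ge\frac1{64\mu s}.
\end{equation}
We next show that
\begin{equation}\label{eq:growth}
\rho_j\ge\rho_{j-1}\Bigl(1+\frac X{2q}\Bigr).
\end{equation}
This is clear if $\mathcal K_j$ is empty. Otherwise let $d=h^{(j-1)}-h^{(j)}$.
The midpoint of $h^{(j-1)}$ and $h^{(j)}$ lies in $\mathcal K_{j-1}$, so its
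squared norm is at least $\rho_{j-1}$. Therefore \eqref{eq:uc} gives
$\rho_j\ge\rho_{j-1}+\pnorm d^2/(2q)$. Since $a_j^Hd=a_j^Hh^{(j-1)}$,
inequalities \eqref{eq:basic} and \eqref{eq:equiv} give
$\pnorm d^2\ge X\rho_{j-1}$. This proves \eqref{eq:growth}.

For $0\le X\le1$ we have $(1+X/(2q))^{-q}\le(1+X/2)^{-1}\le1-X/3$. So
\eqref{eq:mean} and \eqref{eq:growth} imply
\[
\E[\rho_j^{-q}\mid a_1,\dots,a_{j-1}]
\le\Bigl(1-\frac1{192\mu s}\Bigr)\rho_{j-1}^{-q}.
\]
This also holds if $\mathcal K_{j-1}$ is empty, since both sides then vanish.
Iterating and applying Markov's inequality, we obtain
\begin{equation}\label{eq:markov}
\mathbb P[\rho_M\le128s]\le(128s)^q\,e^{-M/(192\mu s)}.
\end{equation}

\paragraph{Conclusion:}
Suppose that $0\ne h\in\mathcal C\cap\ker A$. Rescale $h$ by a positive number so
that the largest of the $4n$ values $\theta(h)$ is one. Then $\|h\|_2^2\le2n$,
and so $\pnorm h^2\le64\anorm h^2\le128s$. For the maximizing $\theta$ we have
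$h\in\mathcal K_M$, and hence $\rho_M\le128s$. Summing \eqref{eq:markov} over the
$4n$ forms proves the lemma. \qed

\appendix

\section{Proof of Lemma \ref{lem:descent}}\label{app:descent}

We work in the variable $x=2Nr$, so that \emph{periodic} means invariant under
$2N\Z^3$. Let $T_k=2N(r_k+\Z^3)$ and $T=\bigcup_kT_k$. By \eqref{eq:sep} and
$N\ge5$, distinct points $t,t'\in T$ satisfy $|t-t'|\ge10$. On $\R^3/2N\Z^3$
define
\[
\sigma=\sum_l\tilde b_l\delta_{2N\tilde r_l},\qquad
\nu=\sigma-\sum_kb_k\delta_{2Nr_k}.
\]
Integrals against these measures are finite sums, and
$h_m=\int e^{i\pi\langle m,x\rangle/N}d\nu(x)$ for $|m|\le N$. We call linear
combinations of these $n$ exponentials \emph{low-pass polynomials}.

Let $U=\{x+iy\in\C^3:|y|<1/2\}$. The sets $U_t=\{x+iy\in U:|x-t|<5\}$, $t\in T$,
are disjoint. A \emph{test function} is a periodic function $g\colon U\to\C$ with
$|g|\le1$ that is holomorphic on each $U_t$. No regularity is required elsewhere.
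We will prove that
\begin{equation}\label{eq:goal}
\Lambda:=\sup_g\Bigl|\int g\,d\nu\Bigr|\le c\sqrt{S/n}\,\|h\|_2,
\end{equation}
where the supremum is over test functions. Note that $\Lambda$ is finite, since
$\nu$ has finite mass.

Let us first see that \eqref{eq:goal} implies the lemma. A norming functional for
$h$ gives a low-pass polynomial $Q$ with $|Q|\le1$ on $\R^3$ and
$\int Q\,d\nu=\anorm h$. The maximum principle, applied in each variable
$e^{\pm i\pi w_\ell/N}$ in turn, gives
$|Q(x+iy)|\le e^{\pi(|y_1|+|y_2|+|y_3|)}$. So $e^{-3\pi/2}Q$ is a test function
and $\anorm h\le e^{3\pi/2}\Lambda$, which yields \eqref{eq:compat}. If $h=0$,
then $\Lambda=0$. Every periodic exponential is a multiple of a test function, so
all Fourier coefficients of $\nu$ vanish and $\nu=0$.

After introducing a kernel, we prove \eqref{eq:goal} in three steps.
\begin{description}
\item[Step 1:] The mass of $\nu$ away from $T$ is bounded by local averages of
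$\nu$ around $T$.
\item[Step 2:] Any test function may therefore be replaced by a sum of main lobes
of the kernel with affine coefficients.
\item[Step 3:] Restoring the side lobes produces a low-pass polynomial and costs
at most $\Lambda/2$.
\end{description}

\subsection{The kernel}

For $w\in\C$ let
\begin{equation}\label{eq:F}
F(w)=\prod_{j\ge5}\Bigl(1-\frac{w^2}{j^2}\Bigr)
=\frac{576\,\sin\pi w}{\pi\prod_{j=-4}^4(w-j)}
=\frac{128}{35}\int_{-1/2}^{1/2}\cos^8(\pi\xi)\,e^{i2\pi\xi w}\,d\xi .
\end{equation}
The quotient comes from Euler's product for the sine. Expanding $\cos^8$ by the
binomial theorem turns the last expression into
$\frac{\sin\pi w}{70\pi}\sum_{j=-4}^4(-1)^j\binom8{4+j}/(w-j)$, which is the
partial fraction expansion of the quotient.

The kernel $G(w)=F(w_1)F(w_2)F(w_3)$ on $\C^3$ has three properties.
\begin{enumerate}
\item[(a)] The Fourier transform of $G|_{\R^3}$ vanishes outside $[-1/2,1/2]^3$.
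\item[(b)] $G(0)=1$, and $0\le G(x)\le(1+|x|^2/5)^{-1}$ for real $x$ with
$|x|<5$.
\item[(c)] $|G(x+iy)|\le\frac1{630}(5/|x|)^9$ for $|x|\ge5$ and $|y|\le1/2$.
\end{enumerate}
The integral in \eqref{eq:F} gives (a). Since
$1/5\le\sum_{j\ge5}j^{-2}\le1/4$, the product gives $0\le F(x)\le e^{-x^2/5}$ on
$[-5,5]$, and hence (b). For (c), take real numbers $x,y$ with $|y|\le1/2$. The
integral and the product give $|F(x+iy)|\le F(iy)\le e^{1/16}$. If $|x|\ge5$,
then
\[
\prod_{j=-4}^4|x-j|=|x|^9\prod_{j=1}^4\Bigl(1-\frac{j^2}{x^2}\Bigr)
\ge9!\,\Bigl(\frac{|x|}5\Bigr)^9,
\quad\text{so}\quad
|F(x+iy)|\le\frac{\cosh(\pi/2)}{630\,\pi}\Bigl(\frac5{|x|}\Bigr)^9 .
\]
Use this bound in the coordinate whose real part has the largest modulus, and the
previous bound in the other two. Since $e^{1/8}\cosh(\pi/2)<\pi$, property (c)
follows.

Define the \emph{main lobe} $\phi_t(w)$ to be $G(w-t)$ on $U_t$ and zero
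elsewhere, and let $\phi=\sum_{t\in T}\phi_t$. By (b), $0\le\phi\le1$ on $\R^3$
and $\phi=1$ on $T$.

\subsection{Step 1: The mass away from the true frequencies}

Let $\Phi_k=\sum_{t\in T_k}\phi_t$. Then
$b_k=\int\Phi_k\,d\sigma-\int\Phi_k\,d\nu$, so the hypothesis of the lemma gives
\[
\int d|\sigma|\le\sum_k|b_k|
\le\int\phi\,d|\sigma|+\sum_k\Bigl|\int\Phi_k\,d\nu\Bigr| .
\]
The measures $\sigma$ and $\nu$ agree off $T$, and $1-\phi$ vanishes on $T$.
Therefore
\begin{equation}\label{eq:far}
\int(1-\phi)\,d|\nu|\le\sum_k\Bigl|\int\Phi_k\,d\nu\Bigr|
=\int\sum_{t\in T}\omega_t\phi_t\,d\nu
\end{equation}
for suitable numbers $\omega_t$ of modulus one that are constant on each $T_k$.

\subsection{Step 2: Replacing a test function by main lobes}

Let $g$ be a test function, and let $g_t$ be its first-order Taylor polynomial at
$t\in T$. We claim that
\begin{equation}\label{eq:taylor}
|g_t(w)|\le1+2|w-t|\quad(w\in\C^3),\qquad
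|g(x)-g_t(x)|\le4|x-t|^2\quad(x\in\R^3).
\end{equation}
For $u\in\C^3$ with $|u|=1$, the function $\psi(\zeta)=g(t+\zeta u)$ is
holomorphic and bounded by one on $|\zeta|<1/2$. Cauchy's estimate
$|\psi'(0)|\le2$ gives the first bound. If $u$ is real, then $\psi$ is also
holomorphic and bounded by one on the disc of radius $1/2$ around each point of
$[0,1]$. So $|\psi''|\le8$ on $[0,1]$, which gives the second bound for
$|x-t|\le1$. For $|x-t|\ge1$ it follows from $|g(x)|+|g_t(x)|\le2+2|x-t|$.

For real $x\in U_t$, property (b) says that $|x-t|^2\phi(x)\le5(1-\phi(x))$. At
such a point,
\[
|g-g_t\phi_t|\le|g|(1-\phi)+|g-g_t|\phi\le21(1-\phi).
\]
Outside the sets $U_t$ we have $\phi=0$ and $|g|\le1$. Hence
$|g-\sum_tg_t\phi_t|\le21(1-\phi)$ on all of $\R^3$. With \eqref{eq:far}, this
yields
\begin{equation}\label{eq:lobes}
\re\int g\,d\nu\le\re\int\sum_{t\in T}\lambda_t\phi_t\,d\nu,
\qquad\lambda_t:=g_t+21\omega_t .
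\end{equation}
Each $\lambda_t$ is affine, and the function $\lambda_t(t+\cdot)$ is the same for
all $t\in T_k$. By \eqref{eq:taylor}, for $x+iy\in U$,
\begin{equation}\label{eq:lambda}
|\lambda_t(x+iy)|\le23+2|x-t|\le33\max\{1,|x-t|/5\}.
\end{equation}

\subsection{Step 3: Absorbing the side lobes}

For $w=x+iy\in U$ define the periodic functions
\[
P(w)=\sum_{t\in T}\lambda_t(w)G(w-t),\qquad
R(w)=\sum_{t\in T:\ |x-t|\ge5}\lambda_t(w)G(w-t),
\]
so that $\sum_t\lambda_t\phi_t=P-R$. A half-open cube of side $10$ contains at
most one point of $T$. So at most $(j+1)^3$ points of $T$ satisfy
$5j\le|x-t|<5(j+1)$. By (c) and \eqref{eq:lambda},
\[
|R(w)|\le\frac{33}{630}\sum_{j\ge1}\frac{(j+1)^3}{j^8}
\le\frac{33\cdot8}{630}\sum_{j\ge1}\frac1{j^5}<\frac12 .
\]
The same estimate shows that the series for $P$ converges locally uniformly, so
$P$ is holomorphic on $U$. On $U_t$ we have $R=P-\lambda_tG(\cdot-t)$, which is
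holomorphic too. Thus $2R$ is a test function, and
\begin{equation}\label{eq:R}
\Bigl|\int R\,d\nu\Bigr|\le\frac\Lambda2 .
\end{equation}

On $\R^3$, the function $P$ is the periodization of a sum of $S$ integrable
functions $\lambda_tG(\cdot-t)$, one for each $T_k$. Translation and
multiplication by an affine function preserve property (a). Hence the Fourier
coefficients $\gamma_m$ of $P$ vanish for $|m|>N$, and $P$ is a low-pass
polynomial. Moreover $|P|\le34$ on $\R^3$, by \eqref{eq:lambda} and the bound on
$R$. Parseval's identity gives
\[
\sum_m|\gamma_m|^2\le\frac{34}{(2N)^3}\int_{[0,2N]^3}|P|\,dx
\le\frac{34\,S}{(2N)^3}\int_{\R^3}(23+2|x|)\,|G(x)|\,dx\le\frac{cS}n,
\]
where the last integral is finite by (c). By Cauchy--Schwarz,
\begin{equation}\label{eq:P}
\Bigl|\int P\,d\nu\Bigr|=\Bigl|\sum_m\gamma_mh_m\Bigr|\le c\sqrt{S/n}\,\|h\|_2 .
\end{equation}
Insert \eqref{eq:R} and \eqref{eq:P} into \eqref{eq:lobes} and take the supremum
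over $g$. Test functions are closed under multiplication by numbers of modulus
one, so we obtain
\[
\Lambda\le c\sqrt{S/n}\,\|h\|_2+\frac\Lambda2 .
\]
This proves \eqref{eq:goal}, and with it the lemma. \qed

\section{Proof of Proposition \ref{prop:convex}}\label{app:convex}

The following argument is standard. By density we may take $u$ and $v$ to be
simple functions. After perturbing the finitely many complex values of $u$, we
may also assume that $u_\tau=u+\tau v$ vanishes nowhere, for every real $\tau$.
Then $J(\tau)=\int|u_\tau|^p$ is smooth. The Hessian of $\zeta\mapsto|\zeta|^p$
on $\C\setminus\{0\}$ has smallest eigenvalue $p(p-1)|\zeta|^{p-2}$. Since
$2/p\ge1$,
\[
(J^{2/p})''\ge\frac2pJ^{2/p-1}J''
\ge2(p-1)J^{2/p-1}\int|u_\tau|^{p-2}|v|^2\ge2(p-1)\|v\|_{L^p}^2 .
\]
The last step is H\"older's inequality
$\int|v|^p\le(\int|u_\tau|^{p-2}|v|^2)^{p/2}J^{1-p/2}$. So
$\|u_\tau\|_{L^p}^2-(p-1)\tau^2\|v\|_{L^p}^2$ is convex in $\tau$. Comparing its
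values at $0$ and $\pm1$ proves the proposition. \qed

\end{document}
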